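# On the Completeness of the Soliton Content of Self Dual Yang-Mills Equations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Using Riemann-Hilbert factorization, Szmigielski pulled the Drinfeld-Sokolov hierarchies back to the Self Dual Yang-Mills equations along maps $\mathbb C^4\to\mathbb C^\infty$, and asked which self-dual connections arise in this way. We show that locally all of them do, and that a single solution of the hierarchy is enough. For each $n\ge2$ we write down an analytic loop such that every germ of a holomorphic self-dual $SL(n,\mathbb C)$ connection is gauge equivalent to a pull-back of the solution defined by this loop. Such loops are dense, and they also exist for the AKNS hierarchy. Finitely many flows yield a dense set of connections, but never all of them. For the KdV hierarchy we show that the finite gap solutions are the only ones which fail to produce all finite jets of self-dual connections.

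## 1. Introduction.

Let $x=(y,z,\bar y,\bar z)$ be independent complex coordinates, and let $A$ be a holomorphic connection near $x=0$ with values in $\mathfrak g=sl(n,\mathbb C)$. Put
$$
\partial_1=\partial_{\bar y}+\lambda\partial_z,\quad \partial_2=-\partial_{\bar z}+\lambda\partial_y,\quad B_1=A_{\bar y}+\lambda A_z,\quad B_2=-A_{\bar z}+\lambda A_y .
$$
The Self Dual Yang-Mills (SDYM) equations say that for all $\lambda$
$$
[\partial_1-B_1,\ \partial_2-B_2]=0. \tag{1}
$$
A gauge transformation $\gamma(x)\in SL(n,\mathbb C)$ replaces $B_i$ by $\partial_i\gamma\,\gamma^{-1}+\gamma B_i\gamma^{-1}$.

We use Ward's construction [1] in the following form. The planes spanned by $\partial_1,\partial_2$ are the level sets of
$$
v(x,\lambda)=(v_1,v_2)=(\bar z+y/\lambda,\ -\bar y+z/\lambda),
$$
and $A$ is flat on them. Let $\chi_+$ and $\chi_-$ be the solutions of $\partial_i\chi=B_i\chi$ which equal $1$ on $\bar y=\bar z=0$ and on $y=z=0$ respectively. For small $x$, $\chi_+$ is holomorphic in $|\lambda|<2$, $\chi_-$ is holomorphic in $1/2<|\lambda|\le\infty$, and
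$$
\chi_-^{-1}\chi_+=F(v(x,\lambda),\lambda). \tag{2}
$$
Here $F(v,\lambda)$ is the parallel transport along the segment from $(\lambda v_1,\lambda v_2,0,0)$ to $(0,0,-v_2,v_1)$. It is therefore a holomorphic $SL(n,\mathbb C)$-valued function of the four variables $(v,\lambda v)$ near $0$, and $F(0,\lambda)=1$.

Many soliton hierarchies are reductions of (1) or of its hierarchy [2], [3], [4]. Guil and Mañas [5] obtained less symmetric self-dual connections by letting the two variables of a soliton equation depend on $x$. Szmigielski [6] did this for all the flows of the Drinfeld-Sokolov hierarchies, and Fehér and Gábor [7] gave related maps for a wider class of hierarchies. These papers do not determine which connections are reached, and the question is posed in [6, Section 3]. The nearest completeness result known to us is that of Ivancovich, Mason and Newman [8]. They showed that a different family, the triangular Ward ansätze, is dense among the solutions of (1).

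We prove that the construction of [6] reaches every local solution exactly, even when the solution of the hierarchy is fixed in advance (Theorem 1).

## 2. Drinfeld-Sokolov flows and lacunary loops.

For a Laurent series $Z=\sum Z_{[k]}\lambda^k$ we set $\|Z\|=\sum|Z_{[k]}|\,2^{-k}$, where $|\cdot|$ is the operator norm. This norm is submultiplicative. We write $Z_+$ for the terms with $k\ge0$ and $\Pi_mZ$ for those with $0\le k<m$. Let $\mathcal G$ be the group of loops $\phi=1+O(\lambda^{-1})$ with $\det\phi=1$ and $\|\phi\|<\infty$. They are holomorphic for $|\lambda|>1/2$.

Let $E_{ij}$ be the matrix units and $J=\sum_{i<n}E_{i,i+1}+\lambda E_{n1}$, so that $J^n=\lambda$. Following [6], a loop $g$ defines a solution of the Drinfeld-Sokolov hierarchy [9] by the factorization on $|\lambda|=1$
$$
e^Tge^{-T}=\phi_-^{-1}\phi_+,\qquad T=\sum t_kJ^k,\qquad \psi=\phi_-e^T . \tag{3}
$$
The factor $\phi_+$ is holomorphic inside the circle, $\phi_-$ is holomorphic outside, and $\phi_-(\infty)=1$. We take $g=\phi^{-1}$ with $\phi\in\mathcal G$. For small $T$ the factors exist, are unique, and depend holomorphically on $T$ [10, Chapter 8].

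The other parabolic splittings allowed in [6] multiply $\phi_\pm$ on the left by a matrix independent of $\lambda$. This only changes the gauge below, so our results cover the modified hierarchies as well.

We shall need only the times $s_k=t_{1+kn}$, $k\ge0$. Thus
$$
T=s\Lambda,\qquad s=\sum_{k\ge0}s_k\lambda^k,\qquad \Lambda=\Lambda_0+\lambda\Lambda_1=J .
$$
We also allow $\Lambda=\lambda\Lambda_1$ with $0\neq\Lambda_1\in\mathfrak g$ diagonal, which gives the AKNS hierarchy. With $\Psi=\psi g=\phi_+e^T$, equation (3) becomes
$$
e^{s\Lambda}\phi^{-1}=\phi_-^{-1}\Psi . \tag{4}
$$
Call $s(x,\lambda)$ *admissible* if it is holomorphic for small $x$ and $|\lambda|<2$ and satisfies the linear system (11) of [6], namely
$$
\partial_{\bar y}s_k+\partial_zs_{k-1}=0,\qquad -\partial_{\bar z}s_k+\partial_ys_{k-1}=0,\qquad k\ge1. \tag{5}
$$
Equivalently, $\partial_1s$ and $\partial_2s$ are independent of $\lambda$. By Liouville's theorem $\partial_i\psi\,\psi^{-1}=\partial_i\Psi\,\Psi^{-1}$ is then of degree at most one in $\lambda$. It defines a self-dual connection, the *pull-back of $\phi$ by $s$*.

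Put $\Phi=\phi\Lambda\phi^{-1}$. We say that $\phi$ has the *gap property* if there is a constant $C$ such that, for every $N\ge1$ and $X\in\mathfrak g$, some scalar polynomial $p(\lambda)$ satisfies
$$
\deg p\le CN,\qquad \|p\|\le C\sqrt N\,|X|,\qquad (p\Phi-X)_{[k]}=0\ \text{ for } |k|<N. \tag{6}
$$
We obtain such loops from lacunary products. The idea that shifts of a lacunary series isolate its coefficients comes from the theory of cyclic vectors of the backward shift [11], [12]. Here we also need bounds, and $\Phi$ must remain conjugate to $\Lambda$.

Choose a basis $X_1,\dots,X_d$ of $\mathfrak g$, $d=n^2-1$, consisting of nilpotent matrices of rank one with
$$
2|\mathrm{tr}\,X_j\Lambda_0|<|\mathrm{tr}\,X_j\Lambda_1| .
$$
Such a basis exists. The rank one nilpotents form one conjugacy class, which is a connected complex manifold spanning $\mathfrak g$, so every nonempty open subset of it spans $\mathfrak g$. The inequality holds at $E_{1n}$ when $\Lambda=J$, and wherever $\mathrm{tr}\,X\Lambda_1\ne0$ in the AKNS case.

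Extend $X_j$ periodically to all $j\ge1$ and put $\ell_j=\mathrm{tr}\,X_j\Lambda$. By the inequality, $1/\ell_j$ is a series in negative powers of $\lambda$ with finite norm. For $\varepsilon>0$ and any $\phi^{(0)}\in\mathcal G$ which is a polynomial in $\lambda^{-1}$, define
$$
\phi=\phi^{(0)}u_1u_2u_3\cdots,\qquad u_j=1+e_jX_j,\qquad e_j=\varepsilon\,2^{-j}(2\lambda)^{-16^j}. \tag{7}
$$
The product converges in $\mathcal G$ because $\|e_j\|=\varepsilon2^{-j}$.

**Lemma.** *The loops (7) have the gap property and are dense in $\mathcal G$.*

*Proof.* Let $M=16^j$ and $\phi^{(j)}=\phi^{(0)}u_1\cdots u_j$. Then $\phi=\phi^{(j)}(1+O(\lambda^{-16M}))$. Conjugation by $\phi^{(j-1)}$ is polynomial in $\lambda^{-1}$ of degree at most $\mathrm{const}+2M/15$. This is at most $M/2$ for $j\ge j_0$, say. Since $X_j$ has rank one and $X_j^2=0$,
$$
u_j\Lambda u_j^{-1}=\Lambda+e_j[X_j,\Lambda]-e_j^2\,\ell_jX_j .
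$$
Conjugate by $\phi^{(j-1)}$ and multiply by $q_j=-e_j^{-2}$, a monomial of degree $2M$ and norm $\varepsilon^{-2}\sqrt M$. The first two terms give only powers $\lambda^k$ with $k\ge M/2$. The third gives $\ell_j\phi^{(j)}X_j(\phi^{(j)})^{-1}$, because $u_j$ commutes with $X_j$. Replacing $\phi^{(j)}$ by $\phi$ on both sides affects only powers with $k\le1-14M$. Hence, for $j\ge j_0$,
$$
q_j\Phi-\ell_j\,\phi X_j\phi^{-1}\quad\text{contains only powers with } k\ge M/2 \text{ or } k\le -M. \tag{8}
$$

Given $N$, let $j$ run over the first $d$ integers with $j\ge j_0$ and $16^j\ge4N$. For these $16^j\le\mathrm{const}\cdot N$, and the $X_j$ form a basis. Write
$$
\phi^{-1}X\phi=\sum_j c_j\ell_jX_j .
$$
The scalars $c_j$ contain only negative powers, and $\|c_j\|\le\mathrm{const}\cdot|X|$. Let $c_j'$ consist of the terms of $c_j$ with $-N\le k\le-1$, and put $p=\sum c_j'q_j$. This is a polynomial obeying both bounds in (6), and
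$$
p\Phi-X=\sum c_j'\,(q_j\Phi-\ell_j\phi X_j\phi^{-1})-\sum(c_j-c_j')\,\ell_j\,\phi X_j\phi^{-1}.
$$
By (8) the first sum has only powers with $|k|\ge N$. The second has only powers with $k\le-N$. This proves (6).

As $\varepsilon\to0$ the loop (7) tends to $\phi^{(0)}$, so it remains to approximate an arbitrary $\phi\in\mathcal G$ by polynomial loops. The path $\phi(\lambda/t)$, $0\le t\le1$, joins $1$ to $\phi$ in $\mathcal G$. So $\phi$ is a finite product of loops close to $1$. Row reduction writes each of these as a product of matrices $1+cE_{ij}$, $i\ne j$, where $c$ is a power series in $\lambda^{-1}$ of finite norm. Truncating these series changes neither the determinant nor the value at $\infty$. ∎

## 3. Obtaining all SDYM fields from one solution.

Fix $\phi$ with the gap property. Let $A$ be any self-dual connection near $0$, and let $F$ be as in (2). We look for a scalar $a(v,\lambda)$ and matrices $R,h$ such that
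$$
e^{a(v,\lambda)\Lambda}\phi^{-1}=R(v,\lambda)^{-1}\,F(v,\lambda)\,h(\lambda v,\lambda). \tag{9}
$$
For small values of the first argument, $a$ and $h$ should be holomorphic in $|\lambda|<2$, and $R$ in $1/2<|\lambda|\le\infty$.

For a power series $Z$ in $v$ we write $Z_m=\sum_{|\alpha|=m}v^\alpha Z_\alpha(\lambda)$ for its part of order $m$, and $\|Z_m\|=\sum_{|\alpha|=m}\|Z_\alpha\|$. Let
$$
\mathcal E=v_1\partial_{v_1}+v_2\partial_{v_2},\qquad f=F^{-1}\mathcal EF .
$$
Since $F$ is holomorphic in $(v,\lambda v)$, the parts $F_m$, $(F^{-1})_m$ and $f_m$ are polynomials in $\lambda$ of degree at most $m$, and their norms grow at most geometrically. Also $\mathrm{tr}\,f=0$.

Define a linear map $S_m$ from $\mathfrak g$-valued polynomials of degree $<m$ to scalar polynomials by $S_m(\lambda^lX_j)=\lambda^lp$ for $1\le j\le d$, where $p$ is given by (6) with $N=2m$ and $X=X_j$. There is an integer $K\ge1$, independent of $m$, such that
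$$
\deg S_m\xi<Km,\qquad \|S_m\xi\|,\ \|(S_m\xi)\Phi\|\le K\sqrt m\,\|\xi\|, \tag{10a}
$$
$$
(S_m\xi)\Phi-\xi\quad\text{contains only powers with } k\ge2m \text{ or } k<-m. \tag{10b}
$$
We let $S_m$ act separately on the coefficient of each $v^\alpha$.

**The formal solution.** We construct a scalar series $\sigma=\sum_{m\ge1}\sigma_m$ and a matrix series $P=1+\sum_{m\ge1}P_m$ satisfying
$$
\mathcal EP=UP,\qquad U=(\sigma P\Phi P^{-1})_+, \tag{11a}
$$
$$
\Pi_N\,(F^{-1}UF-f)_N=0,\qquad N\ge1. \tag{11b}
$$
Introduce the operators
$$
\mathcal L_jZ=\sum_{i_1+i_2+i_3+i_4=j}(F^{-1})_{i_1}\big(P_{i_2}\,Z\,(P^{-1})_{i_3}\big)_+F_{i_4}.
$$
They preserve tracelessness, and $\mathcal L_0Z=Z_+$. Moreover $(F^{-1}UF)_N=\sum_{m=1}^N\mathcal L_{N-m}(\sigma_m\Phi)$.

Suppose that $\sigma_m$ and $P_m$ are known for $m<N$. Set
$$
\xi_N=\Pi_Nf_N-\sum_{m=1}^{N-1}\Pi_N\mathcal L_{N-m}(\sigma_m\Phi),\qquad \sigma_N=S_N\xi_N, \tag{12a}
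$$
$$
P_N=\frac1N\sum_{m=1}^N\ \sum_{i_1+i_2+i_3=N-m}\big(P_{i_1}\,\sigma_m\Phi\,(P^{-1})_{i_2}\big)_+P_{i_3}. \tag{12b}
$$
By (10b), $\Pi_N(\sigma_N\Phi)=\xi_N$. Thus (11a) and (11b) hold at order $N$. By (10a) and induction, $P_N$ and $(P^{-1})_N$ are polynomials in $\lambda$ of degree at most $KN$.

**Convergence.** The difficulty is the factor $\sqrt m$ in (10a), which cannot be allowed to enter at every step of the recursion. Put
$$
\beta_j=\sum_{i_1+i_2+i_3+i_4=j}\|(F^{-1})_{i_1}\|\,\|P_{i_2}\|\,\|(P^{-1})_{i_3}\|\,\|F_{i_4}\|,
$$
so that $\|\mathcal L_jZ\|\le\beta_j\|Z\|$. We claim that for $j,m\ge1$
$$
\|\Pi_{m+j}\mathcal L_j(\sigma_m\Phi)\|\le K^{3/2}\sqrt j\,\beta_j\|\xi_m\|. \tag{13}
$$

If $m<Kj$, this follows from (10a). Suppose $m\ge Kj$, and consider the two kinds of terms of $\sigma_m\Phi-\xi_m$ in (10b). The operator $\mathcal L_j$ never lowers a power of $\lambda$, so the terms with $k\ge2m\ge m+j$ are removed by $\Pi_{m+j}$. The factors $P_{i_2}$ and $(P^{-1})_{i_3}$ together raise a power by at most $Kj\le m$, so the terms with $k<-m$ are removed by $(\ )_+$. Only $\xi_m$ contributes, and (13) holds in this case too.

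For $r>0$ write
$$
[Z]_N=\sum_{m=1}^N\sqrt{1+m}\,\|Z_m\|\,r^m,\qquad \Xi_N=\sum_{m=1}^N\|\xi_m\|r^m .
$$
The weight satisfies $\sqrt{1+i+j}\le\sqrt{1+i}\,\sqrt{1+j}$. Let $\theta=1/(60K^{3/2})$, and choose $r$ so small that
$$
[F]_\infty\le\theta,\qquad [F^{-1}]_\infty\le\theta,\qquad \delta=\sum_{m\ge1}\|f_m\|r^m\le\frac{\theta}{24K}.
$$
We show by induction that
$$
\Xi_N\le2\delta,\qquad [P]_N\le\theta. \tag{14}
$$
The case $N=0$ is empty. Assume $[P]_{N-1}\le\theta$. The geometric series gives $[P^{-1}]_{N-1}\le2\theta$, and therefore
$$
\sum_{j=1}^{N-1}\sqrt j\,\beta_jr^j\le(1+2\theta)^4-1\le30\,\theta .
$$
Summing (12a) over the orders up to $N$ and using (13), we find
$$
\Xi_N\le\delta+30K^{3/2}\theta\,\Xi_N=\delta+\tfrac12\Xi_N .
$$
This is the first half of (14). For the second half, sum (12b) in the same way, using (10a) and the inequality $\sqrt{1+i}\,\sqrt m/i\le\sqrt2$ for $1\le m\le i$. The result is
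$$
[P]_N\le\sqrt2\,K\,\Xi_N(1+2\theta)^3\le24K\delta\le\theta .
$$

Now put $a=\sum\sigma_m/m$, so that $\mathcal Ea=\sigma$ and $\|a_m\|\le K\|\xi_m\|$. On $|\lambda|\le2$ a polynomial of degree at most $Km$ is bounded by $4^{Km}$ times its norm. By (14), the series $a$, $P$ and $F^{-1}P$ converge for $|\lambda|\le2$ and $|v_i|<4^{-K}r$. Since $\mathrm{tr}\,U=0$, we have $\det P=1$.

**The factors in (9).** By (11a),
$$
\mathcal E(F^{-1}P)=(F^{-1}UF-f)\,F^{-1}P .
$$
By (11b), the part of order $m$ of $F^{-1}UF-f$ is divisible by $\lambda^m$. By induction the same is true of $(F^{-1}P)_m$. Hence $F^{-1}P=h(\lambda v,\lambda)$, and by the maximum principle $h(w,\lambda)$ converges for small $w$ and $|\lambda|<2$.

Next put $R=P\phi e^{-a\Lambda}$ for $1/2<|\lambda|<2$. Then $R_0=\phi$ and
$$
\mathcal ER=(U-\sigma P\Phi P^{-1})R .
$$
The bracket contains only negative powers of $\lambda$, so by induction the same is true of each $R_m$ with $m\ge1$. Thus $R$ extends holomorphically to $\lambda=\infty$, with $\det R=1$. This proves (9).

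**The times.** Substitute $v=v(x,\lambda)$ and split the Laurent series
$$
a(v(x,\lambda),\lambda)=s+b,\qquad s=\big(a(v(x,\lambda),\lambda)\big)_+ . \tag{15}
$$
Since $\partial_iv=0$, we have $\partial_is=-\partial_ib$. The left side has no negative powers of $\lambda$ and the right side has no positive ones. So $s$ is admissible, and $s(0,\lambda)=0$.

By (2) and (9),
$$
e^{s\Lambda}\phi^{-1}=W^{-1}\chi_+h,\qquad W=\chi_-R\,e^{b\Lambda}.
$$
The matrix $W$ is holomorphic in $1/2<|\lambda|\le\infty$, because $v(x,\lambda)$ and $b\Lambda$ are. The matrix $\chi_+h$ is holomorphic in $|\lambda|<2$, because $\lambda v(x,\lambda)$ is. With $\gamma(x)=W(x,\infty)^{-1}$, the factors in (4) are therefore
$$
\phi_-=\gamma W,\qquad \Psi=\gamma\chi_+h. \tag{16}
$$
As $\partial_ih=0$, we obtain $\partial_i\Psi\,\Psi^{-1}=\partial_i\gamma\,\gamma^{-1}+\gamma B_i\gamma^{-1}$. We have proved

**Theorem 1.** *Let $\phi\in\mathcal G$ have the gap property; for instance, let it be any loop of the dense family (7). Then every germ of a holomorphic self-dual $SL(n,\mathbb C)$ connection is gauge equivalent to the pull-back of $\phi$ by an admissible map $s$ with $s(0,\lambda)=0$. This holds for the Drinfeld-Sokolov hierarchy, using only the times $t_1,t_{n+1},t_{2n+1},\dots$, and for the AKNS hierarchy.*

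**Example.** For $n=2$ and $\Lambda=J$ one may take
$$
\phi=\prod_{j\ge1}\left[1+2^{-j}(2\lambda)^{-16^j}\begin{pmatrix}\kappa_j&1\\-\kappa_j^2&-\kappa_j\end{pmatrix}\right],
$$
where $\kappa_j$ runs periodically through $0,\frac12,-\frac12$. Here $\ell_j=\lambda-\kappa_j^2$. This one KdV solution produces locally every real analytic self-dual $SU(2)$ connection. In particular it produces every instanton of [13] near every point.

**Remark.** The single function $a$ encodes the $n^2-1$ independent entries of $F$ because $S_m$ stores different components of $\xi_m$ in different blocks of times. The theorem is local, and both the times and the gauge transformation are complex.

## 4. More examples.

Two restricted classes of pull-backs receive particular attention in [6]:

(i) those using finitely many flows;

(ii) those coming from rational, soliton or finite gap solutions of KdV.

We show that neither is complete. The test connections will be
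$$
B_1=0,\qquad B_2=\omega(y,\bar z), \tag{17}
$$
which satisfy (1) for every $\mathfrak g$-valued function $\omega$.

We also need an identity. Let $\mu(x,\lambda)$ be a polynomial in $\lambda$ of degree at most $D$, and write $\partial_2\mu=\sum r_k\lambda^k$. Then
$$
\sum_{k=0}^{D+1}\partial_y^{D+1-k}\partial_{\bar z}^{\,k}\,r_k=0, \tag{18}
$$
because $r_k=\partial_y\mu_{[k-1]}-\partial_{\bar z}\mu_{[k]}$ and the sum telescopes.

**(i)** Replace $a$ in (15) by $a_1+\dots+a_N$. The resulting map $s^{(N)}$ is again admissible, and it is a polynomial in $x$ and $\lambda$. On a fixed neighbourhood of $x=0$ the maps $s^{(N)}$ are small and converge to $s$, uniformly for $|\lambda|\le3/2$. The factors in (4) then converge, and by Cauchy's estimates so do the pull-backs.

On the other hand, take any loop $g$ in (3) and any pull-back in which only finitely many $t_k$, $k\in\mathbb Z$, are nonzero. Each $\partial_{t_k}\psi\,\psi^{-1}$ is a Laurent polynomial in $\lambda$ [6, (9) and (10b)]. Hence so is $V=\partial_y\psi\,\psi^{-1}$, in every gauge. Cross differentiation gives
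$$
\partial_2V=\partial_yB_2+[B_2,V].
$$
Suppose the connection is (17) with $\omega=e^{y+\bar z}H$, where $H=E_{11}-E_{22}$. Then $\partial_2\,\mathrm{tr}\,HV=2e^{y+\bar z}$. After multiplication by a power of $\lambda$ this contradicts (18). We obtain

**Theorem 2.** *Let $\phi$ have the gap property. Near any point, and in a suitable gauge, every holomorphic self-dual connection is a uniform limit of pull-backs of $\phi$ by polynomial maps with finitely many nonzero times. However, the connection (17) with $\omega=e^{y+\bar z}H$ is not gauge equivalent to any pull-back with finitely many nonzero times, whatever the loop $g$.*

**(ii)** Let $n=2$ and $\Lambda=J$, so that the $s_k$ are all the KdV times. Let $\phi\in\mathcal G$ be arbitrary. We say that $\phi$ is of *finite gap type* if $\Phi$ commutes with a nonzero $\mathfrak g$-valued polynomial $L(\lambda)$. This is the Lax form of Novikov's stationary equations [14], and it includes the rational and soliton solutions.

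Suppose first that such an $L$ exists, of degree $D$. Then $\phi^{-1}L\phi$ commutes with $J$, so for any pull-back
$$
\hat L=\Psi L\Psi^{-1}=\phi_-(\phi^{-1}L\phi)\phi_-^{-1}.
$$
By Liouville's theorem $\hat L$ is a polynomial in $\lambda$ of degree at most $D$. It satisfies $\partial_2\hat L=[B_2,\hat L]$, and $\hat L(0,\lambda)=\sum_{k=0}^DL_k\lambda^k\neq0$. These properties are preserved by gauge transformations.

Assume that in some gauge the pull-back agrees through order $3D+4$ in $x$ with (17), where
$$
\omega=y^{D+1}\bar z^{2D+3}E_{12}+y^{2D+3}\bar z^{D+1}E_{21}.
$$
The part $\mu$ of $\hat L$ of order $3D+5$ then obeys $\partial_2\mu=[\omega,\hat L(0,\lambda)]$. By (18),
$$
\sum_{k=0}^D\big[\partial_y^{D+1-k}\partial_{\bar z}^{\,k}\omega,\ L_k\big]=0 .
$$
The monomials $y^k\bar z^{2D+3-k}$ and $y^{D+2+k}\bar z^{D+1-k}$ occurring here are all distinct. So each $L_k$ commutes with $E_{12}$ and $E_{21}$, and hence vanishes. This is a contradiction.

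Suppose now that $\phi$ is not of finite gap type. For $c$ in a small disc about $0$, let $\phi_c$ be the factor $\phi_-$ at $s=c$, and put $\Phi_c=\phi_cJ\phi_c^{-1}$. By (4), the pull-back of $\phi$ by $c+s$ is the pull-back of $\phi_c$ by $s$. With a prime denoting $\partial_c$, (4) also gives
$$
\phi_c'=U_c\phi_c-\phi_cJ,\qquad \Phi_c'=[U_c,\Phi_c],\qquad U_c=(\Phi_c)_+ .
$$
Call $c$ *exceptional* if $\mathrm{tr}\,Q\Phi_c=0$ for some nonzero $\mathfrak g$-valued polynomial $Q(\lambda)$. We claim that at most countably many $c$ are exceptional.

Otherwise one bound on $\deg Q$ serves for uncountably many $c$. The condition on $Q$ is a homogeneous linear system in finitely many unknowns, with coefficients holomorphic in $c$. Its maximal minors then vanish identically, so it has a solution $Q(c,\lambda)\not\equiv0$ holomorphic in $c$. Since $H$ and $HJ$ span the orthogonal complement of $J$, we can write
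$$
\phi_c^{-1}Q\phi_c=\alpha H+\beta HJ,
$$
where $\alpha,\beta$ are Laurent series at $\infty$, not both zero. For the polynomial $\tilde Q=Q'-[U_c,Q]$ one finds
$$
\phi_c^{-1}\tilde Q\phi_c=(\alpha'+2\lambda\beta)H+(\beta'+2\alpha)HJ,
$$
$$
[Q,\tilde Q]=2\,(\alpha\beta'-\alpha'\beta+2\alpha^2-2\lambda\beta^2)\,\Phi_c .
$$
The degrees in $\lambda$ of $\alpha^2$ and $\lambda\beta^2$ have opposite parity, and the larger one exceeds $\deg\alpha+\deg\beta$. So $[Q,\tilde Q]$ is a nonzero polynomial commuting with $\Phi_c$. Dividing by the largest possible power of $c$ and setting $c=0$ shows that $\phi$ is of finite gap type. This proves the claim.

Fix a value $c$ which is not exceptional. Then the vectors $\Pi_m(\lambda^k\Phi_c)$, $k\ge-1$, span the $\mathfrak g$-valued polynomials of degree $<m$. Indeed, any linear functional on this space has the form $\xi\mapsto(\mathrm{tr}\,Q\xi)_{[m-1]}$ with $\deg Q<m$. If it kills these vectors, then $\mathrm{tr}\,Q\Phi_c$ has no powers $\lambda^l$ with $l\le m$. It has no higher powers either, so $Q=0$.

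We can therefore choose linear maps $S_m$, now with values in $\lambda^{-1}\mathbb C[\lambda]$, such that $\Pi_m((S_m\xi)\Phi_c)=\xi$. Apart from the estimates, Section 3 used only this property, and the possible $\lambda^{-1}$ term of $a$ goes into $b$. Hence (12), (15) and (16) hold for $\phi_c$ as identities of formal power series in $v$ and $x$.

Truncate $a$ after order $N+1$. This gives a polynomial admissible map. The factorization (4) is unique order by order, so its $\Psi$ agrees with $\gamma\chi_+h$ through order $N+1$. Truncating $\log\gamma$ at the same order gives a convergent gauge transformation. The pull-back then agrees through order $N$ with a gauge transform of $A$. We have shown

**Theorem 3.** *Consider the solution of the KdV hierarchy defined by $\phi\in\mathcal G$.*

*(a) If $\phi$ is of finite gap type, some finite jet of a self-dual connection is not attained by any pull-back of $\phi$ by an admissible map, in any gauge.*

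*(b) Otherwise, for all but countably many small $c$, every finite jet of every self-dual $SL(2,\mathbb C)$ connection is attained up to gauge by a pull-back of $\phi$. The map can be taken polynomial, with finitely many nonzero times and $s(0,\lambda)=c$.*

We do not know which loops in case (b), beyond those with the gap property, produce every convergent germ. Nor have we decided whether an instanton can be obtained from finitely many flows.
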